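\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CT}{\mathscr{T}}
\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

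\title[Witt groups of division rings with involution]{The realization problem for Witt groups of division rings with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an abelian group is the Witt group of hermitian forms over some division ring with involution if and only if it has a subgroup of index two. We also characterize the subgroups of such Witt groups together with their anisotropic dimension. In particular, Pfister's local-global principle fails for division rings, and torsion of every order occurs. The proofs rest on a free noncommutative way of making a form hyperbolic, whose effect on all other forms we determine exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pfister's local-global principle places strong restrictions on the Witt group of a field: there is no odd torsion, and every element of infinite order is detected by a signature. The same is true for hermitian forms over central simple algebras with involution \cite{Sch70,LU}. Astier and Unger extended this to Azumaya algebras with involution over semilocal rings \cite[Theorem~6.6]{AU}; see also \cite{AU2}. In all these results the ring is finite over its centre. On the other hand, diagonalization, cancellation and the Witt decomposition are available over every division ring with involution, and so are notions of ordering and signature \cite{Hol,Cra}. One may thus ask which restrictions are inherent in Witt's theory, and which Witt groups actually occur. The second question is the hermitian counterpart of the realization problem for abstract Witt rings, cf.\ \cite{Mar,AM}.

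Our main result (Theorem~\ref{main}) answers it: \emph{every abelian group with a subgroup of index two is the Witt group of a division ring with involution}. The condition is necessary because of the dimension modulo~$2$. A companion result (Theorem~\ref{embed}) takes isotropy into account and holds over any base field $k$ of characteristic not~$2$. It says that every $W(k)$-module with a norm satisfying three evident conditions embeds in the Witt group of a division $k$-algebra, in such a way that the norm becomes the anisotropic dimension. It follows that neither half of Pfister's principle extends to noncommutative local rings, even if the involution is formally real and the word ``signature'' is given its widest meaning (Corollary~\ref{fail}). In the last section we show that Springer's theorem on odd degree extensions fails as well.

Both realization theorems come from one construction. Given an even-dimensional form $\chi$, we adjoin a Lagrangian of $\chi$ with free noncommuting coordinates. We prove that a form then becomes isotropic only if its anisotropic dimension can already be lowered by adding a multiple of $\chi$ (Theorem~\ref{onestep}), and we control the new Witt classes (Theorem~\ref{coker}).

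The construction is modelled on Knebusch's generic splitting \cite{Kne}, and we iterate it in the manner of Merkurjev \cite{Mer}. The noncommutative tools are due to Cohn \cite{Cohn95,Cohn06}. Their use for realization questions goes back to Bergman \cite{Ber} and Schofield \cite{Scho}. The Witt kernel that we find is the one suggested by Cappell's Mayer--Vietoris sequences \cite{Cap}, and Section~\ref{sec:res} follows the pattern of the linking form invariants of boundary links, cf.\ \cite{She}.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic different from $2$ with an involution $\iota$, which may be the identity. Vector spaces are finite-dimensional right vector spaces.

\subsection{Hermitian forms over division rings}

A \emph{division algebra over $(k,\iota)$} is a division ring $F$ whose centre contains $k$, together with an involution $\s$ that extends $\iota$. We do not assume that $F$ is finite-dimensional over its centre. For a matrix $P$ over $F$ we write $P^*=\s(P)^t$.

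We refer to \cite[Chapter~7]{Sch85} for hermitian forms. Our forms may be singular, and $\rad$ denotes the radical. A form of dimension $d$ with a totally isotropic subspace of dimension $t$ has a radical of dimension at least $2t-d$.

The Witt group $W(F)$ of nonsingular hermitian forms over $(F,\s)$ is a module over the Witt ring $W(k)$ of $(k,\iota)$. We denote the submodule of even-dimensional classes by $I(F)$. For $w\in W(F)$, we let $\nm{w}$ be the dimension of the anisotropic form in the class~$w$.

\subsection{Signatures}

\begin{defi}
A \emph{signature} of $F$ is a group homomorphism $W(F)\to\R$ that is bounded on the one-dimensional forms.
\end{defi}

This includes the signatures at Baer orderings. If $F$ is finite-dimensional over its centre, it includes the $\mathscr M$-signatures of \cite{AU}, by \cite[Remark~3.2]{AU}. In that case the classes on which all signatures vanish are therefore the $2$-primary torsion classes. In general we have the following weak substitute.

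\begin{prop}\label{HB}
Let $w\in W(F)$. There is a signature $s$ with $s(w)=\lim_{n\to\infty}\nm{nw}/n$. All signatures vanish on $w$ if and only if this limit is zero.
\end{prop}

\begin{proof}
The limit exists by subadditivity and defines a seminorm on $W(F)\ox\Q$. The Hahn--Banach theorem provides $s$. Conversely, every signature $s'$ satisfies $n|s'(w)|\le c\nm{nw}$ for a constant $c$ and all $n\geq 1$.
\end{proof}

\subsection{Free division rings}

Let $F$ be a division ring with $k$ in its centre, and let $u$ be a finite set of variables. Let $R=F_k\qf{u}$ be the coproduct over $k$ of $F$ and the free algebra $k\qf{u}$. This ring is graded by the degree in $u$. Its part of degree $0$ is $F$, and its part of degree $1$ is a direct sum of copies of $F\ox_kF$, one for each variable. We use two theorems of Cohn.

\begin{enumerate}
\item[(C1)] Every right ideal of $R$ has a basis $(z_i)$ such that
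\[\deg\Bigl(\sum z_ia_i\Bigr)=\max_i(\deg z_i+\deg a_i)\]
for all $a_i\in R$. This follows from the weak algorithm \cite[Sections~2.4 and~2.6]{Cohn06}.
\item[(C2)] The ring $R$ has a universal division ring of fractions $D$. That is, $D$ contains $R$ and is generated by it, and every division ring generated by a homomorphic image of $R$ is the residue ring of a local subring of $D$ containing $R$. The rank over $D$ of a $p\x q$ matrix over $R$ is the least $\rho$ such that the matrix is a product of a $p\x\rho$ and a $\rho\x q$ matrix over $R$ \cite[Sections~7.2 and~7.5]{Cohn06}.
\end{enumerate}

The next lemma is essentially \cite[Corollary~6.3.6]{Cohn95}; see also \cite{FR}. We prove it in the form that we need.

\begin{lemma}\label{hollow}
Let $N$ be a $p\x q$ matrix over $R$ with entries of degree at most $1$, and let $\rho$ be its rank over $D$. Then there are matrices $P$ and $Q$ over $F$ such that $QNP=0$ and $\operatorname{rank}P+\operatorname{rank}Q\ge p+q-\rho$.
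\end{lemma}

\begin{proof}
Write $N=N_1N_2$, where $N_1$ has $\rho$ columns. Adjoin a row $t=(t_1,\dots,t_p)$ of new variables to $R$. The right ideal generated by the entries of $tN_1$ has a basis $z_1,\dots,z_r$ as in (C1), and $r\le\rho$. We have $z_i=tZ_i$ for a unique column $Z_i$, and $\deg z_i=1+\deg Z_i$. Hence every column of $N$ is of the form $\sum Z_ia_i$ with $\deg Z_i+\deg a_i\le1$.

Collecting the columns $Z_i$ of degree $0$ in a matrix $Z'$, we obtain $N=Z'B'+Z''B''$. Here $Z'$ and $B''$ have entries in $F$, and the number of columns of $Z'$ plus the number of rows of $B''$ is $r$. Choose $Q$ and $P$ of maximal rank with $QZ'=0$ and $B''P=0$.
\end{proof}

\section{The free splitting ring of a hermitian form}\label{sec:split}

In Sections~\ref{sec:split} to~\ref{sec:res} we fix a division algebra $F$ over $(k,\iota)$ and a nonsingular hermitian form $\chi$ of dimension $2n>0$ over $F$. We write $\chi=\vf\perp-\psi$ on the space $X=F^n\oplus F^n$, where $\vf$ and $\psi$ are invertible hermitian $n\x n$ matrices.

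Let $U=(u_{st})$ be an $n\x n$ matrix of variables, and let $D$ be the universal division ring of fractions of $R=F_k\qf{u_{st}}$. The matrix $U$ specializes to the identity, so it is invertible over $D$.

\begin{lemma}
The involution $\s$ extends to an involution of $D$ such that $U^*\psi U=\vf$.
\end{lemma}

\begin{proof}
Let $R_U$ be obtained from $R$ by universally adjoining an inverse of $U$. The universal properties of $R$ and $R_U$ give an anti-endomorphism of $R_U$ that extends $\s$ and satisfies $U^*=\vf U^{-1}\psi^{-1}$. It is an involution, since $U^{**}=\psi^{-1}(U^*)^{-1}\vf=U$.

A matrix over a local ring is invertible if its residue matrix is. Therefore $D$ has the universal property (C2) with respect to $R_U$ as well. This property determines $D$ up to a unique isomorphism and is preserved on passing to opposite rings. Thus the involution of $R_U$ induces one of $D$.
\end{proof}

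We call $D$ the \emph{free splitting ring} of $\chi$. The form $\chi_D$ is hyperbolic, with Lagrangian
\[L:=\{(y,Uy)\mid y\in D^n\}\subseteq X_D.\]

Below, the letter $E$ always denotes a $k$-vector space, and tensor products with $E$ are taken over $k$. Note that $E\ox L$ has both dimension and codimension $n\dim E$ in $E\ox X_D$.

\begin{defi}
A \emph{system} $(K,E)$ consists of an $F$-space $K$, a $k$-space $E$ and an $F$-linear map $\beta\colon K\to E\ox X$. Its \emph{solution space} and its \emph{defect} are
\[\Lambda(K,E):=\{y\in K_D\mid\beta y\in E\ox L\},\qquad \delta(K,E):=\dim K-n\dim E.\]
A \emph{subsystem} is a pair of subspaces $K'\subseteq K$ and $E'\subseteq E$ with $\beta K'\subseteq E'\ox X$. A system is \emph{reduced} if every proper subsystem has strictly smaller defect.
\end{defi}

The following proposition expresses that $L$ is generic.

\begin{prop}\label{generic}
The dimension of $\Lambda(K,E)$ is the largest defect of a subsystem of $(K,E)$.
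\end{prop}

\begin{proof}
Every subsystem satisfies $\delta(K',E')\le\dim\Lambda(K',E')\le\dim\Lambda(K,E)$.

For the converse, write $\beta=(\beta',\beta'')$ with $\beta',\beta''\colon K\to E\ox F^n$. Then $\Lambda(K,E)$ is the kernel of $N=\beta''-(1\ox U)\beta'$. Take $P$ and $Q$ as in Lemma~\ref{hollow}. Let $K'\subseteq K$ be the image of $P$, and let $Y\subseteq E\ox F^n$ be the kernel of $Q$. Then
\[\dim K'-\dim Y\ge\dim\Lambda(K,E).\]
Separating the degrees in $QNP=0$ gives $\beta''K'\subseteq Y$ and $Q(1\ox U)\beta'K'=0$.

Let $(f_\lambda)$ be a $k$-basis of $F$, and let $(e_t)$ be the standard basis of $F^n$. For $y\in K'$ write $\beta'y=\sum_{t,\lambda}\xi_{t\lambda}\ox e_tf_\lambda$ with $\xi_{t\lambda}\in E$. Let $E'$ be the span of all the $\xi_{t\lambda}$ obtained in this way, so that $\beta'K'\subseteq E'\ox F^n$. We have
\[0=Q(1\ox U)\beta'y=\sum_{s,t,\lambda}Q(\xi_{t\lambda}\ox e_s)\,u_{st}f_\lambda.\]
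The elements $u_{st}f_\lambda$ are left linearly independent over $F$. Hence $E'\ox F^n\subseteq Y$.

The subspace $K''=\{y\in K'\mid\beta''y\in E'\ox F^n\}$ thus has codimension at most $\dim Y-n\dim E'$ in $K'$. It follows that $(K'',E')$ is a subsystem of defect at least $\dim K'-\dim Y$.
\end{proof}

We now show that systems describe all subspaces over $D$. If $V$ is an $F$-space, we regard a subspace $K\subseteq V\oplus(E\ox X)$ as a system, with $\beta$ the second projection.

\begin{lemma}\label{present}
Let $V$ be an $F$-space, let $E_0$ be a $k$-space, and let $\Lambda$ be a $D$-subspace of $V_D\oplus(E_0\ox L)$. Then there are a $k$-linear map $\pi\colon E\to E_0$ and a subspace $K\subseteq V\oplus(E\ox X)$ such that:
\begin{enumerate}
\item the system $(K,E)$ is reduced;
\item $p:=1\oplus(\pi\ox1)$ maps $\Lambda(K,E)$ isomorphically onto $\Lambda$.
\end{enumerate}
In particular, $\delta(K,E)=\dim\Lambda$.
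\end{lemma}

\begin{proof}
\emph{Step 1.} Call a subspace of $D^r$ definable if it is a coordinate projection of the solution set of finitely many conditions of two kinds: homogeneous linear equations with coefficients in $F$, and conditions saying that some $2n$ of the unknowns form a vector of $L$. Consider the set of $d\in D$ whose graph $\{(y,dy)\mid y\in D\}$ is definable. It contains $F$ and the $u_{st}$, and it is closed under sums, products and inverses. So it equals $D$, and hence every subspace is definable.

Applied to $\Lambda\subseteq(V\oplus(E_0\ox X))_D$, this gives a space $E=E_0\oplus E_1$ and a subspace $K\subseteq V\oplus(E\ox X)$ such that $p$ maps $\Lambda(K,E)$ onto $\Lambda$, where $\pi$ is the first projection. Among all triples $(K,E,\pi)$ with this surjectivity property, choose one with $\dim K+\dim E$ minimal.

\emph{Step 2.} If $(K,E)$ were not reduced, the largest defect would be attained by a proper subsystem. By Proposition~\ref{generic} this subsystem would have the same solution space, which contradicts minimality.

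\emph{Step 3.} The kernel of $p$ on $\Lambda(K,E)$ is the solution space of the subsystem $(K\cap(\ker\pi\ox X),\ker\pi)$. Suppose that it is nonzero, and choose a subsystem $(K',E')$ of the latter with maximal defect. This defect is positive, so $E'\ne0$. It equals $\dim\Lambda(K',E')$ by Proposition~\ref{generic}. Counting dimensions, we find
\[K'_D+E'\ox L=E'\ox X_D.\]
Let $\bar K$ be the image of $K$ in $V\oplus((E/E')\ox X)$. By the displayed equality, every element of $\Lambda(\bar K,E/E')$ lifts to $\Lambda(K,E)$. The two solution spaces therefore have the same image $\Lambda$, which again contradicts minimality.
\end{proof}

\section{Isotropy over the free splitting ring}

Let $E^\vee$ be the space of $\iota$-semilinear maps $E\to k$. The formula
\[[\xi\ox x,\eta\ox x']:=\eta(\xi)\chi(x,x')\]
defines a perfect sesquilinear pairing between $E\ox X$ and $E^\vee\ox X$. Over $D$, the annihilator of $E\ox L$ is $E^\vee\ox L$.

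If $e$ is a hermitian form on $E$, then $e\ox\chi$ vanishes on $E\ox L$. The central point of the paper is that nothing else does.

\begin{prop}\label{key}
Let $(K,E)$ be a reduced system, and let $b$ be a hermitian form on $K$ for which $\Lambda(K,E)$ is totally isotropic. Then there is a hermitian form $e$ on $E$ such that
\[b(y',y)=(e\ox\chi)(\beta y',\beta y)\quad\text{for all }y,y'\in K.\]
\end{prop}

\begin{proof}
Put $m=\delta(K,E)=\dim\Lambda(K,E)$. We form a new system with
\[\tilde K=\{(y,z)\in K\oplus(E^\vee\ox X)\mid b(y',y)=[\beta y',z]\text{ for all }y'\in K\},\]
with $\tilde E=E\oplus E^\vee$, and with the map $(y,z)\mapsto(\beta y,z)$.

Let $y\in\Lambda(K,E)$. The functional $b(\cdot,y)$ vanishes on the kernel of $K_D\to(E\ox X_D)/(E\ox L)$. It is thus given by some $z\in E^\vee\ox L$. Hence $\dim\Lambda(\tilde K,\tilde E)\ge m$, and Proposition~\ref{generic} provides a subsystem $(K',E')$ of $(\tilde K,\tilde E)$ of defect at least $m$.

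Let $K_1\subseteq K$ and $E_1\subseteq E$ be the first projections of $K'$ and $E'$. They form a subsystem of $(K,E)$. Let
\[K_2=\{z\mid(0,z)\in K'\},\qquad E_2=\{\eta\mid(0,\eta)\in E'\}.\]
Then
\begin{equation}\label{defects}
m\le\delta(K',E')=\delta(K_1,E_1)+(\dim K_2-n\dim E_2).
\end{equation}
The space $K_2$ lies in $E_2\ox X$ and annihilates $\beta K$.

Suppose that $E_2\neq0$. Let $E''\subsetneq E$ be its annihilator, and put $K''=\beta^{-1}(E''\ox X)$. The pairing between $K$ and $E_2\ox X$ has rank $\dim K-\dim K''$. This exceeds $n\dim E_2$, because $\delta(K'',E'')<m$. Since $E_2\ox X$ has dimension $2n\dim E_2$, we obtain $\dim K_2<n\dim E_2$. This contradicts \eqref{defects}, as $\delta(K_1,E_1)\le m$.

So $E_2=0$ and $K_2=0$. Since $(K,E)$ is reduced, \eqref{defects} now forces $K_1=K$ and $E_1=E$. Thus $E'$ is the graph of a $k$-linear map $T\colon E\to E^\vee$, and
\[b(y',y)=[\beta y',(T\ox1)\beta y]\quad\text{for all }y,y'\in K.\]
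Since $b$ is hermitian, we may take for $e$ the hermitian part of the sesquilinear form $(\xi',\xi)\mapsto(T\xi)(\xi')$.
\end{proof}

\begin{cor}\label{cert}
Let $b$ be a hermitian form on $V\oplus(E_0\ox X)$. Assume that $V_D\oplus(E_0\ox L)$ contains a totally isotropic subspace of dimension $m$. Then there are a $k$-linear map $\pi\colon E\to E_0$ and a hermitian form $e$ on $E$ such that:
\begin{enumerate}
\item $\ker\pi\cap\rad e=0$;
\item the form $p^*b-e\ox\chi$ on $V\oplus(E\ox X)$ has a totally isotropic subspace of dimension at least $m+n\dim E$.
\end{enumerate}
Here $p=1\oplus(\pi\ox1)$, and $e\ox\chi$ is extended by zero on $V$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{present} to the given subspace, and then Proposition~\ref{key} to the restriction of $p^*b$ to $K$. We obtain $e$ such that $K$ is totally isotropic for $p^*b-e\ox\chi$, and $\dim K=m+n\dim E$.

Let $E'=\ker\pi\cap\rad e$. Then $E'\ox X$ lies in the radical of $p^*b-e\ox\chi$. Since $p$ is injective on $\Lambda(K,E)$, we have $\dim(K\cap(E'\ox X))\le n\dim E'$. So we may replace $E$ by $E/E'$ and $K$ by its image.
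\end{proof}

\begin{thm}\label{onestep}
For every $w\in W(F)$ we have
\[\nm{w_D}=\min\{\nm{w-e\chi}\mid e\in W(k)\}.\]
In particular, the kernel of $W(F)\to W(D)$ is $W(k)\chi$.
\end{thm}

\begin{proof}
The inequality $\le$ holds because $\chi_D$ is hyperbolic. Let $h$ represent $w$, and let $m$ be the Witt index of $h_D$. Corollary~\ref{cert} with $E_0=0$ gives a nonsingular form $e$ such that $h\perp-(e\ox\chi)$ has Witt index at least $m+n\dim e$. The anisotropic part of this form has dimension at most $\dim h-2m=\nm{w_D}$.
\end{proof}

\begin{cor}\label{kernel}
Let $N$ be any $W(k)$-submodule of $I(F)$. There is a division algebra $F'\supseteq F$ over $(k,\iota)$, whose involution extends that of $F$, such that
\[\nm{w_{F'}}=\min\{\nm{w-v}\mid v\in N\}\quad\text{for all }w\in W(F).\]
In particular, $N$ is the kernel of $W(F)\to W(F')$.
\end{cor}

\begin{proof}
Well-order a set of nonzero forms $\chi_\alpha$ whose classes generate $N$. Let $F_0=F$, let $F_{\alpha+1}$ be the free splitting ring of $\chi_\alpha$ over $F_\alpha$, and take unions at limit ordinals. By induction, the formula holds for $F_\alpha$ and the submodule generated by the $\chi_\gamma$ with $\gamma<\alpha$. The successor step is Theorem~\ref{onestep}. At a limit ordinal, every totally isotropic subspace is defined at an earlier stage.
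\end{proof}

\section{The residue homomorphism}\label{sec:res}

To realize a group exactly, we also need to control the cokernel of $W(F)\to W(D)$.

\subsection{Transversal pairs}

A \emph{transversal pair} $(E,M)$ consists of a $k$-space $E$ and an $F$-subspace $M\subseteq E\ox X$ such that
\[E\ox X_D=M_D\oplus(E\ox L).\]
A morphism $(E,M)\to(E',M')$ is a $k$-linear map $f\colon E\to E'$ with $(f\ox1)M\subseteq M'$. The map $f\ox1$ then respects the two decompositions, so that the kernel, image and cokernel of $f$ are again transversal pairs. We obtain a $k$-linear abelian category $\CT$, whose objects have finite length and finite-dimensional endomorphism algebras.

For every subspace $E'\subseteq E$, transversality gives
\begin{equation}\label{sub}
\dim(M\cap(E'\ox X))\le n\dim E'.
\end{equation}
Equality holds precisely when $E'$ is a subobject.

The category $\CT$ has the exact duality $(E,M)\mapsto(E^\vee,M^\perp)$, where $M^\perp$ is the annihilator of $M$. A nonsingular skew-hermitian form on $(E,M)$ is a nonsingular skew-hermitian form $\omega$ on $E$ such that $M$ is a Lagrangian of $\omega\ox\chi$. Let $W^-(\CT)$ be the Witt group of these forms.

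We use hermitian d\'evissage for abelian categories of finite length \cite[Section~6]{QSS}. It says that a form is zero in the Witt group if and only if it has a Lagrangian subobject. It also says that the Witt group is a direct sum, over the self-dual simple objects, of Witt groups of hermitian or skew-hermitian forms over their endomorphism rings.

If $k=\C$ and $\iota$ is complex conjugation, each of these rings is $\C$ with complex conjugation, and each summand is $\Z$. In this case $W^-(\CT)$ is therefore \emph{free abelian}.

\subsection{Pencils and their residues}

A \emph{pencil} is a hermitian form $b$ on an $F$-space $V\oplus(E\ox X)$ whose restriction $b_L$ to $V_D\oplus(E\ox L)$ is nonsingular.

\begin{lemma}\label{pencil}
Every class in $W(D)$ is represented by $b_L$ for some pencil $b$.
\end{lemma}

\begin{proof}
It suffices to treat a one-dimensional form $\qf d$. Apply Lemma~\ref{present}, with $V=F^2$ and $E_0=0$, to the line spanned by $(1,d)$. We obtain $K\subseteq F^2\oplus(E\ox X)$ of codimension $c=1+n\dim E$. Let $\gamma\colon F^2\oplus(E\ox X)\to F^c$ have kernel $K$. The restriction of $\gamma$ to $D^2\oplus(E\ox L)$ has the one-dimensional kernel $\Lambda(K,E)$, so it is surjective.

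On $F^c\oplus F^2\oplus(E\ox X)$ define
\[b\bigl((v,y,w),(v',y',w')\bigr)=\tfrac12\bigl(\s(y_1)y_2'+\s(y_2)y_1'\bigr)+v^*\gamma(y',w')+\gamma(y,w)^*v'.\]
The subspace $D^c$ is totally isotropic for $b_L$ and meets its radical trivially. Its orthogonal space is $D^c\oplus\Lambda(K,E)$, and the form induced on $\Lambda(K,E)$ is $\qf d$. Hence $b_L$ is nonsingular and Witt equivalent to $\qf d$.
\end{proof}

Let $b$ be a pencil. Since $V\cap\rad b=0$, the orthogonal space $V^\perp$ has dimension $2n\dim E$. For $y=(v,w)\in V^\perp$ there is a unique $z\in E^\vee\ox X$ such that
\[b((v',w'),y)=[w',z]\quad\text{for all }(v',w').\]
The map $\theta\colon y\mapsto(w,z)$ is injective, again because $V\cap\rad b=0$. Let $M\subseteq(E\oplus E^\vee)\ox X$ be its image.

Suppose that $y\in V_D^\perp$ and $\theta y\in(E\oplus E^\vee)\ox L$. Then $y\in\rad b_L=0$. So $(E\oplus E^\vee,M)$ is a transversal pair. Since $b$ is hermitian, $M$ is a Lagrangian of $\omega\ox\chi$, where
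\[\omega\bigl((\xi,\eta),(\xi',\eta')\bigr)=\eta'(\xi)-\iota(\eta(\xi')).\]
We call $\partial b:=(E\oplus E^\vee,M,\omega)$ the \emph{residue} of $b$. Up to isometry, $\partial$ commutes with orthogonal sums and with change of sign.

\begin{prop}\label{unram}
The class of $b_L$ lies in the image of $W(F)$ if and only if $\partial b$ has a Lagrangian subobject.
\end{prop}

\begin{proof}
``$\Rightarrow$'': Adding a nonsingular form over $F$ to the summand $V$ does not change $\partial b$. We may thus assume that $b_L$ is hyperbolic, of dimension $2m=\dim V+n\dim E$. Corollary~\ref{cert} gives a map $\pi\colon E'\to E$ and a form $e$ on $E'$. The radical of $c=p^*b-e\ox\chi$ has dimension at least
\[2(m+n\dim E')-(\dim V+2n\dim E')=n\dim E.\]
The subspace
\[E^\flat=\{(\pi\xi,\eta)\mid\xi\in E',\ \eta\in E^\vee,\ \eta\circ\pi=e(\cdot,\xi)\}\]
is totally isotropic for $\omega$, so $\dim E^\flat\le\dim E$.

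If $y\in\rad c$, then $py\in V^\perp$ and $\theta py\in M\cap(E^\flat\ox X)$. If moreover $py=0$, then $y\in(\ker\pi\cap\rad e)\ox X=0$. Hence $\dim(M\cap(E^\flat\ox X))\ge n\dim E$. By \eqref{sub}, $E^\flat$ is a subobject of dimension $\dim E$, and so is Lagrangian.

``$\Leftarrow$'': Let $E^\flat$ be a Lagrangian subobject, and let $E_1\subseteq E$ be its first projection. As for any Lagrangian of $\omega$, there is a hermitian form $e$ on $E_1$ such that
\[E^\flat=\{(\xi,\eta)\mid\xi\in E_1,\ \eta|_{E_1}=e(\cdot,\xi)\}.\]
Extend $e$ to $E$. For the rest of the proof we work with $c=b-e\ox\chi$. Its restriction to $\Lambda=V_D\oplus(E\ox L)$ is still $b_L$.

Let $Y=V\oplus(E_1\ox X)$ and $J=\rad(c|_Y)$. Then $\theta$ maps $J$ bijectively onto $M\cap(E^\flat\ox X)$, so $\dim J=n\dim E$. In $Z=Y_D+\Lambda$, the subspace $\Lambda$ has codimension $n\dim E_1$, and $Y_D$ has codimension $n\dim E-n\dim E_1$. Therefore $J_0=J_D\cap\rad(c|_Z)$ has dimension at least $n\dim E_1$. Since $b_L$ is nonsingular, it follows that $Z=\Lambda\oplus J_0$, and that $Z/J_0$ is isometric to $b_L$.

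In $Z/J_0$, the totally isotropic subspace $J_D/J_0$ is orthogonal to $Y_D/J_0$, and its dimension is the codimension of $Y_D/J_0$. So $b_L$ is Witt equivalent to the form on $Y_D/J_D$, which is extended from $F$.
\end{proof}

\begin{thm}\label{coker}
The assignment $b_L\mapsto\partial b$ induces an exact sequence
\[0\longrightarrow W(F)/W(k)\chi\longrightarrow W(D)\overset{\partial}{\longrightarrow}W^-(\CT).\]
If $k=\C$ and $\iota$ is complex conjugation, then $W(D)$ is the direct sum of $W(F)/\Z\chi$ and a free abelian group.
\end{thm}

\begin{proof}
If $b_L$ and $b'_L$ are Witt equivalent, then $\partial(b\perp-b')$ is zero in $W^-(\CT)$ by Proposition~\ref{unram}. Together with Lemma~\ref{pencil}, this shows that $\partial$ is well defined. Exactness follows from Theorem~\ref{onestep}, Proposition~\ref{unram} and d\'evissage. In the complex case, $W(k)=\Z$ and the image of $\partial$ is a subgroup of a free abelian group, hence free.
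\end{proof}

\section{The realization theorems and Pfister's local-global principle}

\begin{thm}\label{embed}
Let $A$ be a $W(k)$-module, and let $\nu\colon A\to\Z_{\ge0}$ be a function. The following statements are equivalent:
\begin{enumerate}
\item There are a division algebra $D$ over $(k,\iota)$ and an injective $W(k)$-linear map $j\colon A\to W(D)$ such that $\nm{j(a)}=\nu(a)$ for all $a\in A$.
\item For all $a,a'\in A$ and all $c\in k^\x$ with $\iota(c)=c$:
\begin{enumerate}
\item $\nu(a)=0$ if and only if $a=0$;
\item $\nu(a)+\nu(a')-\nu(a+a')$ is nonnegative and even;
\item $\nu(\qf ca)=\nu(a)$.
\end{enumerate}
\end{enumerate}
If they hold and $\nu(a_0)=1$, we can arrange that $j(a_0)=\qf1$.
\end{thm}

\begin{proof}
It is clear that (1) implies (2). Assume (2). For each nonzero $a\in A$ take commuting variables $x_{a,1},\dots,x_{a,\nu(a)}$, except that we put $x_{a_0,1}=1$ if $a_0$ is given. Let $F$ be the rational function field over $k$ in all these variables, with the involution that fixes them. Put $h_a=\qf{x_{a,1},\dots,x_{a,\nu(a)}}$.

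Let $q_a$ be anisotropic forms over $(k,\iota)$, almost all zero. The value of $x_{a,i}q_a$ at a nonzero polynomial vector has leading monomial $x_{a,i}$ times a square, for any fixed monomial order. Such leading monomials cannot cancel for different pairs $(a,i)$. Therefore
\begin{equation}\label{l1}
\Bigl\lVert\sum_aq_ah_a\Bigr\rVert=\sum_a\nm{q_a}\,\nu(a).
\end{equation}
In particular, the $h_a$ form a basis of a free submodule $P$ of $W(F)$.

Let $g\colon P\to A$ be the linear map with $g(h_a)=a$. By \eqref{l1}, (b) and (c), we have
\[\nu(g(w))\le\nm w\quad\text{and}\quad\nu(g(w))\equiv\nm w\pmod 2\]
for all $w\in P$. Hence $N=\ker g$ lies in $I(F)$, and the minimum of $\nm{\cdot}$ on $h_a+N$ is $\nu(a)$. Now apply Corollary~\ref{kernel} to $N$.
\end{proof}

\begin{cor}[Failure of Pfister's local-global principle]\label{fail}
Let $B$ be any abelian group. There is a division algebra $D$ over $(\R,\id)$ with the following properties:
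\begin{enumerate}
\item the form $r\x\qf1$ is anisotropic for every $r\ge1$, and $D$ has a signature with value $1$ at $\qf1$;
\item $W(D)$ contains a subgroup isomorphic to $B$ on which every signature vanishes.
\end{enumerate}
In particular, $W(D)$ can have odd torsion, and it can have elements of infinite order all of whose signatures are zero.
\end{cor}

\begin{proof}
On $A=\Z\oplus B$ put $\nu(r,b)=|r|$ if $r\ne0$, put $\nu(0,b)=2$ if $b\ne0$, and put $\nu(0,0)=0$. Apply Theorem~\ref{embed} with $a_0=(1,0)$, and then Proposition~\ref{HB}.
\end{proof}

\begin{rem}
We mention two other special cases of Theorem~\ref{embed} over $(\R,\id)$.

(1) The additive group of every abstract Witt ring in the sense of \cite{Mar} embeds in the Witt group of a division ring with involution, with all anisotropic dimensions preserved.

(2) Let $\ell\ge1$. Take $A=\Z/2\ell\Z$ and $a_0=1$, and let $\nu(r)$ be the distance from $r$ to $2\ell\Z$. Then $\qf1$ has order $2\ell$ in $W(D)$, and $-1$ is a sum of $\ell$, but of no fewer, hermitian squares. Compare \cite{ST} for the ordinary level of a division ring.
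\end{rem}

\begin{thm}[Realization theorem]\label{main}
Let $A$ be an abelian group. The following statements are equivalent:
\begin{enumerate}
\item $A$ is isomorphic to the Witt group of hermitian forms over a division ring with involution of characteristic different from $2$.
\item There is a surjective homomorphism $\ve\colon A\to\Z/2\Z$.
\end{enumerate}
More precisely, given $\ve$ and an element $a_0$ with $\ve(a_0)=1$, there are a division algebra $D$ over $\C$ with complex conjugation and an isomorphism $\mu\colon W(D)\to A$ such that $\mu\qf1=a_0$ and $\ve\circ\mu$ is the dimension modulo $2$.
\end{thm}

\begin{proof}
The dimension modulo $2$ shows that (1) implies (2). For the converse we work over $\C$ with complex conjugation. Call a pair $(F,\mu)$ \emph{admissible} if $F$ is a division algebra and $\mu\colon W(F)\to A$ is a surjective homomorphism such that $\mu\qf1=a_0$ and $\ve\circ\mu$ is the dimension modulo $2$.

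\emph{Step 1: There is an admissible pair.} Let $F=\C(x_a\mid\ve(a)=1)$, with the involution that fixes the variables. Fix a monomial order, and let $\Gamma$ be the group of Laurent monomials modulo squares. For a nonzero real rational function $f$ with leading term $c\,m$, put $\lambda\qf f=\sgn(c)\,m\in\Z[\Gamma]$.

For each character $\tau\colon\Gamma\to\{\pm1\}$, the map $f\mapsto\sgn(c)\tau(m)$ is the sign function of an ordering of the fixed field. So $\tau\circ\lambda$ is the Sylvester signature at this ordering. The characters separate the elements of $\Z[\Gamma]$, and hence $\lambda$ defines a homomorphism $W(F)\to\Z[\Gamma]$.

Compose $\lambda$ with the additive map $\Z[\Gamma]\to A$ that sends each $x_a$ to $a$ and every other element of $\Gamma$ to $a_0$. The result is surjective, since $\ve^{-1}(1)$ generates $A$, and it gives an admissible pair.

\emph{Step 2: Killing one class.} Let $(F,\mu)$ be admissible, and let $\chi$ be a nonzero form with $\mu(\chi)=0$. Then $\dim\chi$ is even. Let $D$ be the free splitting ring of $\chi$. By Theorem~\ref{coker}, $W(D)$ is the direct sum of $W(F)/\Z\chi$ and a free abelian group. We extend $\mu$ by sending each element of a basis of the latter to $0$ or to $a_0$, according as its dimension is even or odd. Then $(D,\mu)$ is admissible, and $\chi_D$ is hyperbolic.

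\emph{Step 3: Iteration.} Witt groups commute with unions of chains, so the union of a chain of admissible pairs is admissible. Applying Step~2 transfinitely, we extend any admissible pair $(F,\mu)$ to an admissible pair $(F',\mu')$ such that $\ker\mu$ maps to zero in $W(F')$. Start from Step~1, repeat this countably often, and take the union. We obtain an admissible pair $(D,\mu)$ with $\mu$ injective.
\end{proof}

\section{Systems of quadratic forms and Springer's theorem}

In this section $\iota=\id$. Let $D$ be the universal division ring of fractions of $k\qf{x_1,\dots,x_r}$, with the involution that fixes every $x_i$. The theorem of Amer and Brumer \cite{Ame,Bru} compares a pair of quadratic forms with their generic linear combination. With noncommuting coefficients, the same comparison holds for any number of forms.

\begin{thm}\label{AB}
Let $q_0,\dots,q_r$ be symmetric matrices of the same size over $k$. The hermitian form $h=q_0+q_1x_1+\dots+q_rx_r$ has a totally isotropic subspace of dimension $m$ over $D$ if and only if the $q_i$ have a common totally isotropic subspace of dimension $m$ over $k$.
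\end{thm}

\begin{proof}
One direction is clear. Let $\Lambda$ be totally isotropic for $h$, of dimension $m$. Every matrix over $D$ can be written as $C_0N^{-1}B_0$, where $B_0$ and $C_0$ have entries in $k$ and $N$ has entries of degree at most $1$ \cite[Sections~4.2 and~6.3]{Cohn95}. Apply this to a basis of $\Lambda$, let $s$ be the size of $N$, and put $B=(N,-B_0)$ and $C=(C_0,0)$. Then $B$ has rank $s$, and $C$ maps $\ker B$ isomorphically onto $\Lambda$.

For $y\in\ker B$, the vector $C^thCy$ lies in the image of $B^*$. So the matrix
\[H=\begin{pmatrix}C^thC&B^*\\B&0\end{pmatrix}\]
has a kernel of dimension at least $m$.

For a matrix $G$ with entries of degree at most $1$ and a $k$-subspace $Y$, let $GY$ be the sum of the images of $Y$ under the coefficient matrices of $G$. The coefficient matrices of $H$ are symmetric, and orthogonality in $k^{s+m}\oplus k^s$ will refer to all of them.

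Put $d(Y)=\dim Y-\dim HY$. By Lemma~\ref{hollow}, the maximum of $d$ is at least $m$. Since $d(Y\cap Y')+d(Y+Y')\ge d(Y)+d(Y')$, there is a smallest subspace $Y$ at which the maximum is attained. By symmetry $d(Y^\perp)\ge d(Y)$, and so $Y\subseteq Y^\perp$.

Let $Z=0\oplus k^s$, and let $Y_1$ be the first projection of $Y$. As $B^*$ is injective over $D$, we have $\dim HY\ge\dim BY_1+\dim(Y\cap Z)$. Hence $\dim Y_1-\dim BY_1\ge m$. The totally isotropic space $Y^+=Y+(Z\cap Y^\perp)$ therefore has dimension
\[\dim Y_1+s-\dim BY_1\ge s+m.\]

Let $K=\{y\mid(y,0)\in Y^+\}$, and let $Y_2$ be the second projection of $Y^+$. Then $\dim K\ge s+m-\dim Y_2$. The space $B(K\cap\ker C)$ annihilates $Y_2$, and $B$ is injective on $(\ker C)_D$. So $\dim(K\cap\ker C)\le s-\dim Y_2$. Thus $CK$ has dimension at least $m$, and it is totally isotropic for every $q_i$.
\end{proof}

\begin{cor}
Let $k'/k$ be a finite field extension of degree greater than $1$. There are a division algebra $D$ over $(k,\id)$ and an anisotropic hermitian form over $D$ that becomes isotropic over $D\ox_kk'$.
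\end{cor}

\begin{proof}
After a Veronese embedding, the projective $k$-scheme $\operatorname{Spec}k'$ is cut out by quadratic forms $q_0,\dots,q_r$. They have a nontrivial common zero over $k'$, but not over $k$. Apply Theorem~\ref{AB} with $m=1$.
\end{proof}

Thus Springer's theorem fails for division rings with involution, in every odd degree greater than~$1$. This does not settle the corresponding question for finite-dimensional algebras with involution of the first kind, for which we refer to \cite{BL,Nok}.

\end{document}
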